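\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[On Rational Lemniscates and Notched Disks]{On Rational Lemniscates and Notched Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop, Eremenko and Lazebnik proved that every planar Euler graph is carried onto a rational lemniscate with prescribed poles by a homeomorphism of the sphere close to the identity. We give a short proof that uses neither quasiconformal maps nor fixed point theorems. We first approximate the graph by the preimage, under a rational function, of the boundary of a notched disk. Composing with a polynomial from Hilbert's lemniscate theorem then turns this preimage into a lemniscate.
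\end{abstract}


\maketitle

\section{Introduction}

\subsection{Lemniscates and Their Graphs}

\begin{definition}
The \emph{lemniscate} of a non-constant rational function $r$ is
\[ L_r:=\{z\in\Chat : |r(z)|=1\}. \]
\end{definition}

\begin{definition}
By a \emph{lemniscate graph} we mean a non-empty finite graph $G$, topologically embedded in $\Chat$, in which all degrees are even and positive. It may be disconnected and may have loops or multiple edges. We reserve the word \emph{vertex} for points of degree at least four, so a lemniscate graph without vertices is a finite union of disjoint Jordan curves. The \emph{faces} of $G$ are the components of $\Chat\setminus G$. A \emph{$2$-coloring} makes each face white or grey, with different colors on the two sides of every edge.
\end{definition}

\begin{definition}
An \emph{$\eps$-homeomorphism} is a homeomorphism of $\Chat$ that moves every point by less than $\eps$ in the spherical metric. Two sets are \emph{$\eps$-homeomorphic} if such a map takes one onto the other.
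\end{definition}

These notions come from the paper \cite{BEL} of Bishop, Eremenko and Lazebnik. Our purpose is to give a simpler proof of its main theorem.

\begin{thmx}[\cite{BEL}]\label{main}
Suppose $G$ is a $2$-colored lemniscate graph and $P$ consists of one point from each grey face. For every $\eps>0$ there is a rational function $r$ with $r^{-1}(\infty)=P$ whose lemniscate $L_r$ is $\eps$-homeomorphic to $G$.
\end{thmx}

When $G$ is a Jordan curve and $P=\{\infty\}$, this is Hilbert's lemniscate theorem \cite{Hil}. The difficulty in the general case comes from the vertices. A vertex of degree $2d$ calls for a point where $r$ has local degree $d$ and modulus exactly $1$, and both conditions are destroyed by small perturbations.

\subsection{Pullbacks of Jordan Curves}

A lemniscate is the pullback of a circle. Our first observation is that the circle may be replaced by any Jordan curve passing through only one critical value.

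\begin{thmx}\label{compose}
Let $R$ be a non-constant rational function, and let $\Gamma\subset\CC$ be a Jordan curve through $0$ that contains no non-zero critical value of $R$. For every $\eps>0$ there is a non-constant polynomial $T$ such that $R^{-1}(\Gamma)$ and $L_{T\circ R}$ are $\eps$-homeomorphic.
\end{thmx}

This helps in two ways. The vertices can now be multiple zeros of $R$, which are easy to prescribe. Also, $\Gamma$ can be chosen after $R$, so that it avoids the other critical values wherever they happen to lie.

\begin{thmx}\label{pullback}
Let $G$, $P$ and $\eps$ be as in Theorem \ref{main}. There are a rational function $R$ with $R^{-1}(\infty)=P$, and a Jordan curve $\Gamma\subset\CC$ through $0$ containing no non-zero critical value of $R$, such that $G$ and $R^{-1}(\Gamma)$ are $\eps$-homeomorphic.
\end{thmx}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{pullback} and then Theorem \ref{compose}, each with $\eps/2$, and set $r:=T\circ R$. Since $T$ is a non-constant polynomial, $r^{-1}(\infty)=R^{-1}(\infty)=P$.
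\end{proof}

\subsection{Related Work}

Walsh and Russell \cite{WR} extended Hilbert's theorem to several mutually exterior Jordan curves. Arbitrary finite families of disjoint curves were treated by Bishop and Lazebnik \cite{BL}, and in Section 4 of \cite{BEL}. Lazebnik, Paris\'e and Younsi \cite{LPY} later characterized the graphs that are exactly lemniscates in terms of harmonic measure.

For graphs with vertices, the only earlier proof we know is the original one. It begins by making the edges analytic and proving an extension theorem for small homeomorphisms of graphs. It then constructs a sum of Green's functions having critical points of prescribed orders on a single level set, discretizes this function, and restores the critical points by quasiconformal surgery. Along the way the measurable Riemann mapping theorem is used twice and Brouwer's theorem three times. This occupies Sections 2, 3, 5, 6, 10 and 11 of \cite{BEL}, and none of these steps is needed here.

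We quote no result from \cite{BEL}, but we do borrow from its easier parts. Section \ref{novertices} is a version of the argument in \cite[Section 4]{BEL}, whose idea of discretizing harmonic measure goes back to Hilbert. The conformal collars used there, and the redrawing of a graph near a vertex, are as in \cite[Theorem 2.1 and Lemma 2.3]{BEL}.

Several other ingredients have precedents. Moving critical values by post-composition with a polynomial is familiar from Belyi's theorem \cite{Bel}. Runge's theorem is used to produce separating lemniscates in \cite{ANV}, and high powers of Hilbert's polynomial are used to approximate by Julia sets in \cite{LY}. Graphs decorated with many short spikes appear in Bishop's work on true trees \cite{Bis}, where they are followed by a quasiconformal correction. Pullbacks of curves through all the critical values are studied in \cite{Laz}.

\subsection{Proof Sketch}

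Section \ref{topology} contains two elementary lemmas, and Section \ref{novertices} treats graphs without vertices. In Section \ref{compose_sec} we prove Theorem \ref{compose} by moving $\Gamma$ slightly onto a polynomial lemniscate through $0$ and lifting the motion by $R$.

Theorem \ref{pullback} is proved in Section \ref{pullback_sec}. Up to positive constants in front of the two terms, the function is
\[ R=q^n-f. \]
Here $L_q$ approximates the vertex-free graph obtained by cutting the corners off the grey faces of $G$. The function $f$ comes from Runge's theorem. It has a zero of order $d$ at each vertex of degree $2d$, and positive real part on the white faces. For large $n$, the lemniscate $L_R$ is close to $L_q$.

Now cut a thin sector out of the unit disk, and let $\Gamma$ be the boundary of what remains. The preimage of the sector consists of small spikes that run from $L_R$ to the zeros of $R$. A spike ending at a simple zero does not change the topology. At a vertex, $d$ spikes meet and restore the corners that were cut off. See Figure \ref{picture}.

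\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \s in {1,-1}{
\begin{scope}[yscale=\s]
\filldraw[fill=black!20]
(-2,1.8)--(-1.65,1.45)--(-1.78,1.22)--(-1.55,1.35)
--(-1.15,0.95)--(-1.28,0.72)--(-1.05,0.85)--(-0.8,0.6)
--(-0.57,0.6)--(-0.5,0.36)--(-0.43,0.6)--(-0.08,0.6)--(0,0)
--(0.08,0.6)--(0.43,0.6)--(0.5,0.36)--(0.57,0.6)
--(0.8,0.6)--(1.05,0.85)--(1.28,0.72)--(1.15,0.95)
--(1.55,1.35)--(1.78,1.22)--(1.65,1.45)--(2,1.8);
\end{scope}}
\fill (0,0) circle (1.2pt);
\node[right] at (0,0) {$v$};
\draw[->] (2.4,0)--(3.6,0) node[midway,above] {$R$};
\begin{scope}[xshift=6cm]
\fill[black!20] (-1.8,-1.8) rectangle (1.8,1.8);
\filldraw[fill=white] (0,0)--(8:1.25) arc (8:352:1.25)--cycle;
\fill (0,0) circle (1.2pt);
\node[left] at (0,0) {$0$};
\node at (1.15,1.15) {$\Gamma$};
\end{scope}
\end{tikzpicture}
\caption{On the right is the notched disk. On the left is a schematic picture of $R^{-1}(\Gamma)$ near a vertex of degree four.}
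\label{picture}
\end{figure}

\subsection{Notation and Classical Facts}

We write $\DD$ and $\TT$ for the unit disk and circle. Distances and diameters are spherical unless we say otherwise, and $B(z,\sigma)$ is an open spherical disk. An \emph{$\eps$-isotopy} is a continuous family $(\phi_t)_{0\le t\le1}$ of $\eps$-homeomorphisms with $\phi_0$ the identity. Besides basic function theory and covering spaces, we use the following facts.

\begin{itemize}
\item (Sch\"onflies) A homeomorphism between the boundaries of two closed Jordan regions extends to a homeomorphism of the regions. Two standard consequences are that disjoint Jordan curves bound a topological annulus, and that a finite graph in the plane can be made polygonal by a homeomorphism of the plane. See \cite[Sections 9 and 10]{Moi}.
\item (Carath\'eodory) A conformal map of $\DD$ onto a Jordan domain extends to a homeomorphism of the closures \cite[Theorem 2.6]{Pom}.
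\item A domain bounded by finitely many disjoint Jordan curves has Green's functions, and they tend to $0$ at the boundary. A subharmonic function on $\CC$ that is harmonic off a compact set is the sum of a harmonic function and the logarithmic potential of a finite positive measure on that set (Riesz). See \cite[Sections 3.7, 4.2 and 4.4]{Ran}.
\item (Runge) If $K\subset\CC$ is compact and $P\subset\Chat\setminus K$ meets every component of $\Chat\setminus K$, then each function holomorphic near $K$ is a uniform limit on $K$ of rational functions with all poles in $P$ \cite[Theorem 13.6]{Rud}.
\end{itemize}

\section{Two Topological Lemmas}\label{topology}

\begin{definition}
A \emph{star} in a closed Jordan region $D$ is a union of two or more arcs that join one interior point to distinct points of $\partial D$, called its \emph{ends}, and that are otherwise disjoint from each other and from $\partial D$. A \emph{crosscut} is a star with two ends.
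\end{definition}

\begin{lem}\label{stars}
Let $D_1,\dots,D_m$ be disjoint closed Jordan regions of diameter less than $\eps$. Suppose that the sets $X$ and $Y$ agree outside the interiors of these regions, and that each of them meets each $D_j$ in a star. Then some $\eps$-homeomorphism, equal to the identity outside the $D_j$, takes $X$ onto $Y$.
\end{lem}

\begin{proof}
The two stars in $D_j$ have the same ends. Take the identity on $\partial D_j$, and map each arm of the first star onto the arm of the second that has the same end. Each star divides $D_j$ into Jordan regions, one for each arc of $\partial D_j$ between consecutive ends. Extend over these regions by the Sch\"onflies theorem.
\end{proof}

\begin{lem}\label{light}
Given a non-constant rational function $R$ and $\sigma>0$, there is $\eta>0$ such that every connected set $E$ with $\diam R(E)<\eta$ has $\diam E<\sigma$.
\end{lem}

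\begin{proof}
For $w\in\Chat$, surround the points of $R^{-1}(w)$ by disjoint open disks of diameter less than $\sigma$. By compactness, the preimage of some open neighborhood of $w$ lies in the union of these disks, and a connected subset of that preimage lies in just one of them. These neighborhoods cover $\Chat$. Let $\eta$ be a Lebesgue number of the cover.
\end{proof}

\section{Graphs Without Vertices}\label{novertices}

\begin{notation}
In this section $H$ is a $2$-colored lemniscate graph without vertices, $K$ is the union of $H$ and its white faces, and $P\subset\Chat\setminus K$ is a finite set meeting every grey face.
\end{notation}

\begin{definition}
A rational function $r$ \emph{$\eps$-fits} $H$ if
\begin{enumerate}
\item $r^{-1}(\infty)=P$, $|r|<1$ on $K$, and $r$ has no critical point on $L_r$;
\item there is an $\eps$-isotopy $(\phi_t)$, fixing all points outside the $\eps$-neighborhood of $H$, with $\phi_1(K)=\{|r|\le1\}$.
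\end{enumerate}
\end{definition}

Taking boundaries in (2) gives $\phi_1(H)=L_r$. The next lemma will be used twice, once below and once in Section \ref{pullback_sec}.

\begin{lem}\label{level}
Let $g:\Chat\to[0,\infty]$ be continuous, with $g^{-1}(0)=K$ and $g^{-1}(\infty)=P$, and harmonic off $K\cup P$. Let $s_n$ be rational functions with all poles in $P$, and set $u_n:=\frac1n\log|s_n|$. Suppose that
\begin{equation}\label{conv}
u_n-g\to0 \quad\text{uniformly on } \{t\le g<\infty\}, \text{ for each } t>0.
\end{equation}
Let $\eps>0$. If $\delta>0$ is small enough, then $e^{-n\delta}s_n$ $\eps$-fits $H$ for all $n\ge n_0(\delta)$.
\end{lem}

\begin{proof}
For each curve $\gamma$ of $H$, map $\DD$ conformally onto the side of $\gamma$ that contains the adjacent grey face. By the theorems of Carath\'eodory and Sch\"onflies, this map extends to a homeomorphism $\varphi$ of $\Chat$. Call $\varphi(\{1-a\le|w|\le1+a\})$ the \emph{collar} of $\gamma$, and call the images of the radial segments of this annulus \emph{fibers}. For small $a>0$ the collars are disjoint and miss $P$, and all fibers have diameter less than $\eps$.

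The function $g\circ\varphi$ is positive and harmonic for $1-a\le|w|<1$ and vanishes on $\TT$, so it continues harmonically across $\TT$ by reflection. The continuation has no critical point on $\TT$, since near such a point it would take negative values in $\DD$. After decreasing $a$, its radial derivative is therefore negative for $1-a\le|w|\le1$.

Let $\delta$ be so small that $g>2\delta$ at all grey points not interior to a collar. For large $n$ we have the following.
\begin{itemize}
\item On $\{g\ge2\delta\}$ we have $u_n>\delta$, and $s_n$ has a pole at each point of $P$. Both statements follow from \eqref{conv}.
\item On $\{g\le\delta/2\}$ we have $u_n<\delta$. This holds on the boundary by \eqref{conv}, and inside by the maximum principle.
\item On the compact set $\{\delta/2\le g\le2\delta\}$, which lies in the collars, $u_n$ has negative derivative along the fibers. Indeed, uniform convergence of harmonic functions near this set implies convergence of their derivatives on it.
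\end{itemize}
So the set $\{u_n=\delta\}$, which is the lemniscate of $e^{-n\delta}s_n$, lies in the collars and contains no critical point. It crosses each fiber exactly once, at a point $\varphi(\rho(\theta)e^{i\theta})$, where $\rho$ is continuous and $1-a<\rho<1$. Define $\phi_t$ on that fiber by the map of $[1-a,1+a]$ that fixes the endpoints, sends $1$ to $1+t(\rho(\theta)-1)$, and is affine on either side of $1$. Extended by the identity off the collars, this is the required isotopy.
\end{proof}

\begin{prop}\label{hilbert}
For every $\eps>0$ and every finite set $V\subset K$, there is a rational function $q$ that $\eps$-fits $H$ and vanishes on $V$.
\end{prop}

\begin{proof}
Rotate the sphere so that $\infty\in P$, and let $k:=|P|$. For $p\in P$, take the Green's function with pole $p$ of the face containing $p$, extended by zero. Let $g$ be the sum of these $k$ functions. Then $g+\sum_{p\in P\cap\CC}\log|z-p|$ is subharmonic on $\CC$, harmonic off $H$, and equal to $k\log|z|+O(1)$ near $\infty$. The harmonic term in its Riesz decomposition is $O(\log|z|)$, and hence is a constant $c$. Thus
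\[ g(z)=c+\int\log|z-\zeta|\,d\mu(\zeta)-\sum_{p\in P\cap\CC}\log|z-p|, \]
where $\mu$ is a positive measure of mass $k$ on $H$.

Choose points $\zeta_{n,1},\dots,\zeta_{n,kn}\in K$ so that $\mu_n:=\frac1n\sum_j\delta_{\zeta_{n,j}}$ tends weak-$*$ to $\mu$. (Partition $H$ into small pieces and distribute the points in proportion to $\mu$.) Moving $|V|$ of the points does not affect the limit, so for large $n$ we may assume that they include $V$. Set
\[ s_n(z):=e^{nc}\prod_{j=1}^{kn}(z-\zeta_{n,j})\prod_{p\in P\cap\CC}(z-p)^{-n}. \]
Fix $\zeta_0\in K$. Since $\mu_n$ and $\mu$ have the same mass,
\[ \frac1n\log|s_n(z)|-g(z)=\int\log\left|\frac{z-\zeta}{z-\zeta_0}\right|\,d(\mu_n-\mu)(\zeta), \qquad z\notin K\cup P. \]
For each $t>0$ the integrand is continuous on the compact set $\{g\ge t\}\times K$, so \eqref{conv} holds. Now apply Lemma \ref{level}.
\end{proof}

\section{Proof of Theorem \ref{compose}: composing with a polynomial}\label{compose_sec}

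Let $C$ consist of $0$ and the critical values of $R$. We first move $\Gamma$ onto a polynomial lemniscate while keeping $C$ fixed.

Fix a compactly supported Lipschitz function $\chi:\CC\to[0,1]$ that equals $1$ near $\Gamma$ and vanishes on $C\setminus\{0\}$. Apply Proposition \ref{hilbert} to $\Gamma$, with $P=\{\infty\}$ and a small tolerance $\tau$. It gives a polynomial $q$ and a $\tau$-isotopy $(\phi_t)$, supported within distance $\tau$ of $\Gamma$, such that $\phi_1(\Gamma)=L_q$. Set
\[ \lambda_t(w):=w-\chi(w)\phi_t(0),\qquad \psi_t:=\lambda_t\circ\phi_t,\qquad T(w):=q(w+\phi_1(0)). \]
For small $\tau$, the map $\lambda_t$ differs from the identity by a contraction of $\CC$, so it is a homeomorphism of $\Chat$ fixing $\infty$. Moreover $\chi=1$ on $\phi_t(\Gamma)$. Hence $(\psi_t)$ is an isotopy that fixes each point of $C$, and $\psi_1(\Gamma)=L_T$. The distance it moves points tends to $0$ with $\tau$.

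Next we lift this isotopy, using that $R$ is a covering map over $\Chat\setminus C$. If $R(z)\notin C$, the path $t\mapsto\psi_t(R(z))$ avoids $C$ and has a unique lift starting at $z$. Let $\Psi(z)$ be the endpoint of the lift. If $R(z)\in C$, let $\Psi(z):=z$. Then $\Psi$ maps each set $R^{-1}(w)$ bijectively onto $R^{-1}(\psi_1(w))$, so it is a bijection of $\Chat$.

By homotopy lifting, $\Psi$ is continuous off $R^{-1}(C)$. As $z$ approaches $R^{-1}(C)$, the diameter of the path $\psi_t(R(z))$ tends to $0$, and by Lemma \ref{light} so does the diameter of its lift. Thus $\Psi$ is continuous everywhere, and is a homeomorphism. The same lemma shows that all the lifts have diameter less than $\eps$ when $\tau$ is small. So $\Psi$ is an $\eps$-homeomorphism, and
\[ \Psi(R^{-1}(\Gamma))=R^{-1}(L_T)=L_{T\circ R}. \]
This proves Theorem \ref{compose}. \qed

\section{Proof of Theorem \ref{pullback}: graphs with vertices}\label{pullback_sec}

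We will obtain the theorem with $4\eps$ in place of $\eps$, which suffices.

\begin{notation}
Rotate the sphere so that $\infty\in P$. Let $K\subset\CC$ be the union of $G$ and its white faces, and let $V$ be the set of vertices. Write $2d_v$ for the degree of $v\in V$, and set
\[ Z(z):=\prod_{v\in V}(z-v)^{d_v}. \]
Define $\kappa_v\ne0$ by $Z(z)\sim\kappa_v(z-v)^{d_v}$ as $z\to v$.
\end{notation}

\medskip
\noindent{\bf Step 1: redrawing $G$ near its vertices.}
Since $G$ can be made polygonal by a homeomorphism, each $v\in V$ is interior to a closed Jordan region $D_v$ that meets $G$ in a star centered at $v$. Take these regions disjoint from each other and from $P$, and of diameter less than $\eps$.

In a small round disk about $v$, draw the $2d_v$ radii that bound the sectors
\begin{equation}\label{sectors}
\left|\arg\left(\kappa_v(z-v)^{d_v}\right)\right|\le\pi/4.
\end{equation}
Continue these radii by disjoint arcs, across the annulus between the disk and $\partial D_v$, to the ends of the star $G\cap D_v$. Any matching that respects the cyclic order is possible, so we can make the sectors \eqref{sectors} lead to the white arcs of $\partial D_v$. By Lemma \ref{stars}, an $\eps$-homeomorphism fixing $P$ takes $G$ to the redrawn graph. From now on $G$ and $K$ refer to the redrawn graph.

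Near $v$, the set $K$ is now the union of the sectors \eqref{sectors}. Therefore
\begin{equation}\label{reZ}
\re Z\ge|Z|/2 \quad\text{at all points of $K$ close enough to $V$.}
\end{equation}
We call the $d_v$ components of $D_v\setminus K$ the \emph{corners} at $v$. Near $v$, each corner is a sector of angle $3\pi/(2d_v)$. The closures of two corners at $v$ meet only at $v$.

\medskip
\noindent{\bf Step 2: the function $f$.}

\begin{lem}\label{runge}
There are $a>0$ and a rational function $h$ with all poles in $P$ such that $f:=Zh$ satisfies $\re f\ge a|Z|$ on $K$. In particular, $|h|\ge a$ on $K$.
\end{lem}

\begin{proof}
By \eqref{reZ}, there is $\eta>0$ such that at each point of $K$ either $\re Z\ge|Z|/2$ or $|Z|\ge2\eta$. In both cases $Z+\eta\ne0$ and $|Z|^2+\eta\re Z\ge\eta|Z|/2$. So for some $a>0$,
\[ \re\frac{Z}{Z+\eta}=\frac{|Z|^2+\eta\re Z}{|Z+\eta|^2}\ge2a|Z| \quad\text{on } K. \]
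The components of $\Chat\setminus K$ are the grey faces. Runge's theorem therefore gives $h$, with all poles in $P$, such that $|h-1/(Z+\eta)|<a$ on $K$. Then $\re(Zh)\ge a|Z|$ on $K$. It follows that $|h|\ge a$ on $K\setminus V$, and by continuity on $K$.
\end{proof}

\medskip
\noindent{\bf Step 3: the function $q$.}
Fix $\sigma\in(0,\eps)$ with $B(v,3\sigma)\subset D_v$ for all $v\in V$, and let $U:=\bigcup_vB(v,\sigma)$. By Lemma \ref{runge}, $K$ is contained in the open set
\[ N:=\{z\notin P: h(z)\ne0\}\cap\bigl(U\cup\{z\notin P:\re f(z)>0\}\bigr). \]
Let $K'$ be the union of $K$ and a small closed Euclidean disk centered at each vertex. We take these disks inside $N\cap U$, and well inside the disks where $G$ consists of radii.

The boundary $H:=\partial K'$ is a lemniscate graph without vertices. We color the components of $\Chat\setminus K'$ grey and the other faces white. Pushing radially away from the vertices gives a homeomorphism of $\Chat\setminus K$ onto $\Chat\setminus K'$ that fixes $P$, so each grey face of $H$ contains a point of $P$.

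The graphs $H$ and $G$ agree outside the interiors of the $D_v$. The set $H\cap D_v$ consists of $d_v$ disjoint crosscuts, one for each corner $\Sigma$ at $v$. This crosscut, which we call $\alpha_\Sigma$, runs in along one side of $\Sigma$, across a circular arc, and out along the other side. Since $\alpha_\Sigma\subset\overline\Sigma\setminus\{v\}$, we can fix $\tau\in(0,\sigma/2)$ so that
\begin{equation}\label{apart}
\dist(\Sigma,\alpha_{\Sigma'})>2\tau \quad\text{for any two distinct corners } \Sigma,\Sigma',
\end{equation}
and so that the closed $2\tau$-neighborhood $Q$ of $K'$ lies in $N$. By compactness there are constants $b,M>0$ with
\begin{equation}\label{bounds}
\re f\ge b \quad\text{and}\quad |f|\le M \quad\text{on } Q\setminus U.
\end{equation}
Using Proposition \ref{hilbert}, fix a rational function $q$ that $\tau$-fits $H$ and vanishes on $V$.

\medskip
\noindent{\bf Step 4: the function $R$.}
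For large $n$ the function $f/q^n$ is non-constant, and we choose $c_n\in[1,2]$ that is not one of its critical values. Set
\[ R:=e^{-n\delta}\,(c_nq^n-f). \]

\begin{lem}\label{R}
If $\delta>0$ is small enough, and then $n$ is large enough, the following hold.
\begin{enumerate}
\item $R^{-1}(\infty)=P$, and $R$ has no critical point on $L_R$. Some $2\tau$-homeomorphism $\phi$ takes $K'$ onto $\{|R|\le1\}$ and $H$ onto $L_R$. In particular, $\{|R|\le1\}\subset Q$.
\item $\re R<0$ on $K\setminus V$.
\item $R$ has a zero of order exactly $d_v$ at each $v\in V$, and its other zeros are simple.
\item Every connected subset of $E:=\{z\notin U: |R(z)|\le1,\ \re R(z)\ge0\}$ has diameter less than $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every pole of $f$ is a pole of $q$, so $f/q^m$ is bounded on $\{|q|\ge1\}$ for some $m$. Hence $f/q^n\to0$ uniformly on $\{|q|\ge e^t\}$ for each $t>0$. This gives \eqref{conv} for $s_n:=c_nq^n-f$ and $g:=\max(\log|q|,0)$. By Lemma \ref{level}, applied to the graph $L_q$, the function $R$ $\tau$-fits $L_q$. Since $q$ $\tau$-fits $H$, (1) follows.

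(2) We have $|q|<1$ on $K$ and $q=0$ on $V$, so $q^n/Z\to0$ uniformly on $K$. Take $n$ so large that $|c_nq^n/Z|\le a/2$ on $K$. Then $\re(c_nq^n-f)\le-a|Z|/2$ on $K$, by Lemma \ref{runge}.

(3) We have $e^{n\delta}R=Z\cdot(c_nq^n/Z-h)$, and at each vertex the second factor is finite and has modulus at least $a/2$. Any zero $z\notin V$ of $R$ lies in $Q\subset N$, so $f(z)\ne0$ and therefore $q(z)\ne0$. Near $z$, then, $R$ is a non-vanishing multiple of $c_n-f/q^n$. The zero is simple by the choice of $c_n$.

(4) By (1), $E\subset Q\setminus U$. Since $c_nq^n=e^{n\delta}R+f$, it follows from \eqref{bounds} that $q(E)$ is contained in
\[ \{w: \re(w^n)>0,\ \ b/2\le|w|^n\le e^{n\delta}+M\}. \]
The components of this set are $n$ congruent annular sectors of angle $\pi/n$. Their Euclidean diameter tends to $e^\delta-1$ as $n\to\infty$. The function $q$ does not depend on $\delta$ or $n$, so Lemma \ref{light}, applied to $q$, gives (4).
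\end{proof}

\medskip
\noindent{\bf Step 5: cutting the notch.}
Fix $R$ and $\phi$ as in Lemma \ref{R}. Since $R$ has finitely many critical values, there is a sector
\[ \Delta:=\{\rho e^{i\theta}: 0\le\rho\le1,\ \theta_1\le\theta\le\theta_2\},\qquad -\pi/2<\theta_1<\theta_2<\pi/2, \]
that contains no non-zero critical value. Let $\Gamma:=\partial(\DD\setminus\Delta)$. This is a Jordan curve through $0$. By Lemma \ref{R}(1) and the choice of $\Delta$, it contains no non-zero critical value of $R$.

The set $\Delta\setminus\{0\}$ is simply connected, so $R$ maps each component of its preimage homeomorphically onto it. The closure of such a component contains one more point, a zero of $R$, and is mapped homeomorphically onto $\Delta$. We call this closure a \emph{spike}. Its \emph{tip}, its \emph{base} and its two \emph{sides} are the parts corresponding to $0$, to $\Delta\cap\TT$, and to the two radii bounding $\Delta$.

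By Lemma \ref{R}(3), each $v\in V$ is the tip of exactly $d_v$ spikes, and apart from these common tips the spikes are pairwise disjoint. The set $R^{-1}(\Gamma)$ is obtained from $L_R$ by replacing the base of every spike with its two sides.

\begin{lem}\label{spikes}
Every spike has diameter less than $\eps$. The spikes with tip $v\in V$ lie in $B(v,2\sigma)$, and each corner at $v$ contains exactly one of them, apart from its tip.
\end{lem}

\begin{proof}
The part of a spike outside $U$ lies in $E$. By Lemma \ref{R}(4), a spike that misses $U$ has diameter less than $\sigma$. A spike that meets $B(v,\sigma)$ must lie in $B(v,2\sigma)\subset D_v$. Otherwise it would contain an arc crossing the annulus $\{\sigma\le\dist(z,v)\le2\sigma\}$, and this arc would be a connected subset of $E$ of diameter at least $\sigma$. In either case the diameter of the spike is less than $\eps$.

Let $S$ be a spike with tip $v$. On $S\setminus\{v\}$ we have $\re R>0$, while $\re R\le0$ on $K$ by Lemma \ref{R}(2) and (3). So the connected set $S\setminus\{v\}$ lies in a single corner at $v$. The preimages of a fixed radius of $\Delta$ leave $v$ in $d_v$ equally spaced directions, one in each spike. A corner has angle less than $2\pi/d_v$, so it contains at most one of them. As there are $d_v$ corners, each contains exactly one.
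\end{proof}

\medskip
\noindent{\bf Step 6: comparing $R^{-1}(\Gamma)$ with $G$.}
Let $G_1$ be obtained from $L_R$ by replacing the base with the two sides only for those spikes whose tip is in $V$.

We first compare $G_1$ with $G$. Let $S$ be the spike with tip $v$ in the corner $\Sigma$. Since $\phi$ moves points by less than $2\tau<\sigma$, the set $\phi^{-1}(S)$ lies in $B(v,3\sigma)$, and hence in the interior of $D_v$. The base of $S$ is taken by $\phi^{-1}$ to an arc of $H\cap D_v$ within distance $2\tau$ of $\Sigma$. By \eqref{apart}, this arc lies in $\alpha_\Sigma$.

Thus $\phi^{-1}(G_1)$ arises from $H$ by deleting one interior subarc from each crosscut $\alpha_\Sigma$ in each $D_v$, and joining the two loose ends to $\phi^{-1}(v)$. The joining arcs lie in the interior of $D_v$. They meet $H$ only at the loose ends, and they meet each other only at $\phi^{-1}(v)$. So $\phi^{-1}(G_1)$ meets each $D_v$ in a star, and agrees with $G$ outside the interiors of the $D_v$. By Lemma \ref{stars}, it is $\eps$-homeomorphic to $G$. Hence $G_1$ is $2\eps$-homeomorphic to $G$.

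Now let $S$ be one of the remaining spikes. It contains no critical point of $R$, so the inverse of $R:S\to\Delta$ extends conformally to a neighborhood of $\Delta$. Let $\Delta'$ be the closed Euclidean $\eta$-neighborhood of $\Delta$, and let $D_S$ be its image under this inverse. For small $\eta>0$, the sets $D_S$ are disjoint closed Jordan regions of diameter less than $\eps$, and $D_S$ meets no spike other than $S$. The graphs $G_1$ and $R^{-1}(\Gamma)$ agree outside the interiors of these regions. They meet $D_S$ in the images of $\TT\cap\Delta'$ and $\Gamma\cap\Delta'$ respectively, and both of these are crosscuts. By Lemma \ref{stars}, $G_1$ and $R^{-1}(\Gamma)$ are $\eps$-homeomorphic.

Counting the redrawing in Step 1, the original graph is $4\eps$-homeomorphic to $R^{-1}(\Gamma)$. This proves Theorem \ref{pullback}, and with it Theorem \ref{main}. \qed

\begin{rem}
The construction places the vertices exactly, as well as the poles. The curve $L_T$ in Section \ref{compose_sec} passes through $0$, and it contains no critical point of $T$ and no non-zero critical value of $R$. So the vertices of $L_{T\circ R}$ are the multiple zeros of $R$. These are the vertices of $G$, with the same degrees.
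\end{rem}

\end{document}
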